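\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ut}{u^\theta}
\newcommand{\ur}{u^r}
\newcommand{\uz}{u^z}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dv}{div}

\title[One-sided criteria for the axisymmetric NSE]{One-sided critical regularity criteria for\\ the axisymmetric Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

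\begin{document}

\begin{abstract}
We prove that an axisymmetric Navier--Stokes flow in $\R^3$ cannot blow up if $p+\lambda|u|^2\leq\Lambda/r^2$ near the axis, where $\lambda>0$ is arbitrarily small and $\Lambda$ is arbitrarily large. This one-sided condition is scale-invariant, and nothing is required of the circulation $\Gamma=r\ut$ beyond its a~priori bound. The case $\lambda=\frac12$ brings the head pressure criterion of Seregin and \v Sver\'ak to the critical pointwise level for axisymmetric flows, and letting $\lambda\to0$ shows that fast fluid near a singularity cannot be confined to regions of correspondingly low pressure. We also prove regularity when $|\Gamma|\leq\eps$ and $r\ur\geq-\eps^{-4}/108$ near the axis. In particular, under a critical inflow bound of any size, the logarithmic decay of $\Gamma$ in the known criteria can be replaced by an arbitrary modulus of continuity.
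\end{abstract}

\maketitle

\section{Introduction}

Let $u=\ur e_r+\ut e_\theta+\uz e_z$ be an axisymmetric solution of
\begin{align}\label{eq:nse}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad\dv u=0
\end{align}
in $\R^3$, with the pressure $p=\sum_{i,j}R_iR_j(u_iu_j)$ given by Riesz transforms. Write $b\coloneqq\ur e_r+\uz e_z$. The circulation $\Gamma\coloneqq r\ut$ and the vorticity variable $\Omega\coloneqq\omega^\theta/r$ evolve by
\begin{align}\label{eq:ns}
\begin{aligned}
&\partial_t\Gamma+b\cdot\nabla\Gamma=\Big(\Delta-\frac2r\partial_r\Big)\Gamma,\\
&\partial_t\Omega+b\cdot\nabla\Omega=\Big(\Delta+\frac2r\partial_r\Big)\Omega+\frac{\partial_z(\Gamma^2)}{r^4}.
\end{aligned}
\end{align}
Solutions with $\Gamma=0$ are smooth for all time \cite{Lad68,UY68}. In general, the first equation gives
\begin{align}\label{eq:max}
|\Gamma|\leq M\coloneqq\|\Gamma_0\|_{L^\infty},
\end{align}
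an estimate that is unchanged by the scaling $u\mapsto\ell u(\ell x,\ell^2t)$. Whether \eqref{eq:max} prevents blow-up is the central open question for these flows, and one would like to know how little must be added to it.

\subsection{Earlier criteria}
One approach is to ask that $\Gamma$ decay at the axis. Chen, Fang, and Zhang \cite{CFZ17} treated H\"older decay. For the weaker condition
\begin{align}\label{eq:logk}
|\Gamma|\lesssim\Big(\log\frac1r\Big)^{-k},
\end{align}
regularity was obtained with $k=2$ by Lei and Zhang \cite{LZ17}, with $k=\frac32$ by Wei \cite{W16}, and with $k=\frac54$ by Palasek \cite{Pal26}. The best exponent is now $k=\frac14$, with a small constant, due to Li, Liu, and Zhang \cite{LLZ26}; see \cite{YZ26} for a criterion involving radial averages. The scale-invariant case $k=0$ is open even for small constants.

Another approach stays at $k=0$ and adds a scale-invariant assumption on the rest of the flow. Two-sided assumptions are well understood. The bound $|u|\leq C/r$ implies regularity \cite{CSTY09,KNSS09}, and Seregin \cite{Ser20} excluded all singularities at which the scaled local energy remains bounded.

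Much less is known about one-sided assumptions, which do not visibly control any critical norm. Without any symmetry, Seregin and \v Sver\'ak \cite{SS02} proved regularity when either $p\geq-g$ or $p+\frac12|u|^2\leq g$, for a function $g\geq0$ whose local Newtonian potentials are bounded and left-continuous in time. The critical functions $g=|x|^{-2}$ and $g=r^{-2}$ are not admissible, and the coefficient $\frac12$ is what makes their argument for the upper bound work. For the radial velocity, the condition $r\ur\geq-L$ was shown to suffice for $L=1$ by Pan \cite{Pan17} and for $L<2$ by Z.~Zhang \cite{ZZ18}, while Q.~S.~Zhang \cite{QZ26} allows any constant in the condition $\ur\geq-L/\sqrt{T-t}$. Between the two approaches lies the theorem of Li and Pan \cite{LP19}, which combines \eqref{eq:logk} with $r|b|\lesssim(\log r^{-1})^{m}$ for $m<k/6$.

\subsection{Main theorems}\label{sec:main}

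Throughout the paper, $u_0\in H^2(\R^3)$ is axisymmetric and divergence-free with $\Gamma_0\in L^\infty$, and $u\in C([0,T_*);H^2)$ is the corresponding maximal strong solution. Our main result needs neither decay nor smallness of the circulation.

\begin{theorem}\label{thm:main}
Suppose that for some $\lambda,\Lambda,\delta_0>0$,
\begin{align}\label{eq:hyp}
p+\lambda|u|^2\leq\frac\Lambda{r^2}\qquad\text{on }\{0<r\leq\delta_0\}\times(0,T_*).
\end{align}
Then $T_*=\infty$.
\end{theorem}

The theorem rests on an a~priori estimate that turns a one-sided bound into control of a critical norm of the velocity. To state it, we use the Morrey norm
\begin{align*}
\|h\|_{\cM}\coloneqq\sup_{z_0\in\R,\ \ell>0}\frac1\ell\int_{B(z_0e_z,\ell)}|h|\,dx ,
\end{align*}
which satisfies $\|h\|_{\cM}\lesssim\|h\|_{L^{3/2,\infty}}$.

\begin{theorem}\label{thm:quant}
Let $0<\lambda\leq\frac12$ and $\Lambda\geq1+M^2$. Suppose that
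\begin{align}\label{eq:hyp2}
p+\lambda|u|^2\leq\frac\Lambda{r^2}+h\quad\text{on }\{r>0\}\times(0,T_*),\qquad\sup_{0<t<T_*}\|h(t)\|_{\cM}\leq\Lambda .
\end{align}
Then $T_*=\infty$, and for a constant $C_\lambda$ depending only on $\lambda$,
\begin{align}\label{eq:morrey}
\sup_{0\leq t<T_*}\big\||u(t)|^2\big\|_{\cM}\leq C_\lambda\Big(\big\||u_0|^2\big\|_{\cM}+\Lambda^{8/\lambda}\Big).
\end{align}
\end{theorem}

\begin{remark}
In a concentrated vortex, the pressure drop is typically comparable to $|u|^2$. Theorem~\ref{thm:main} excludes every blow-up that retains this feature, whatever its rate or geometry. Indeed, if $T_*<\infty$, then for each $n$ there is a space-time point with $r\leq1/n$ at which
\begin{align*}
p>-\frac{|u|^2}n+\frac n{r^2}.
\end{align*}
In particular, the head pressure $p+\frac12|u|^2$, which obeys a maximum principle in steady flows, must exceed every multiple of $r^{-2}$.
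\end{remark}

Our second criterion concerns the inflow. It trades the size of the circulation against a lower bound for $\ur$.

\begin{theorem}\label{thm:inflow}
Let $\eps:(0,\delta_0]\to(0,\infty)$ be non-decreasing, with $\eps(r)/\sqrt r$ non-increasing. If
\begin{align}\label{eq:inflow}
|\Gamma|\leq\eps(r)\qquad\text{and}\qquad r\ur\geq-\frac1{108\,\eps(r)^4}
\end{align}
on $\{0<r\leq\delta_0\}\times(0,T_*)$, then $T_*=\infty$.
\end{theorem}

With $\eps$ constant, this is a criterion at $k=0$: for every $L>0$, the bound $r\ur\geq-L$ implies regularity once $|\Gamma|\leq(108L)^{-1/4}$ near the axis. The latter condition holds if $\Gamma\to0$ uniformly as $r\to0$, however slowly. With $\eps$ as in \eqref{eq:logk} and any $k>0$, it is enough that $r\ur\geq-C(\log r^{-1})^m$ for some $m<4k$. This extends the range $m<k/6$ of \cite{LP19} and removes the assumptions on $\uz$ and on the outflow.

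\subsection{Idea of the proof}\label{sec:strategy}
For a suitably decaying gradient field $X$, the pressure equation gives
\begin{align}\label{eq:virial}
\int\big(p\dv X+\nabla X:u\otimes u\big)\,dx=0
\end{align}
at each fixed time. Combining this identity with one-sided information on the head pressure is an idea from \cite{FR94,SS02}, where $X$ is spherically symmetric. Cylindrical pressure identities have been used for steady axisymmetric flows, for instance in \cite{KPR15}. The formal choice $X=r^{1-\alpha}e_r$ yields
\begin{align*}
\int r^{-\alpha}\Big((2-\alpha)p+(1-\alpha)(\ur)^2+(\ut)^2\Big)\,dx=0 .
\end{align*}
The swirl carries the largest coefficient among the velocity terms, but \eqref{eq:max} allows us to treat it as an error. The coefficient of $(\ur)^2$ tends to zero as $\alpha\to1$, so an arbitrarily small $\lambda$ in \eqref{eq:hyp} then controls the whole of $|u|^2$.

In \S\ref{sec:mult}, we localize this multiplier along the axis and smooth it at a small radius. Since $r^{-2}$ is not locally integrable, the errors are not bounded by a constant. We pay for them with the dissipation, and obtain an estimate of the form
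\begin{align*}
\text{weighted energy}\lesssim(1+\text{weighted dissipation})^{\frac12-\frac\lambda8}.
\end{align*}
The usual three-dimensional estimate for the energy flux would close only with an exponent below $\frac13$. However, our weight is singular on the axis, and for such weights axisymmetric functions obey a two-dimensional interpolation inequality (Lemma~\ref{lem:cubic}). Every exponent below $\frac12$ is then sufficient. This gives \eqref{eq:morrey}, and regularity follows from \cite{Ser20}.

For Theorem~\ref{thm:inflow}, we use the functional $\|\Omega\|_2^2+\|(\ut)^2/r\|_2^2$, whose two terms are also estimated together in \cite{LZ17}. The new point is that an inflow bound forces $\ur/r$ to vary in $r$ wherever it is very negative, and this variation is controlled by the dissipation of $\Omega$.

We stress two limitations. We do not obtain regularity from the smallness of $\Gamma$ alone, and we do not lower the exponent of \cite{LLZ26} without a further hypothesis. We also leave open the case $\lambda=0$ of Theorem~\ref{thm:main}. The difficulty there is that a parallel jet $w(r)e_z$ of any strength has zero pressure.

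Section~\ref{sec:prelim} lists the known results that we use. The weighted inequalities are proved in \S\ref{sec:ineq}, the multiplier is constructed in \S\ref{sec:mult}, and the three theorems are proved in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We write $dx$ for Lebesgue measure on $\R^3$, and set
\begin{align*}
\jx\coloneqq(1+|x|^2)^{1/2},\qquad U\coloneqq\frac\ur r,\qquad V\coloneqq\frac\ut r .
\end{align*}
For $0<t<T_*$, the solution belongs to every $H^m$, and $U$, $V$, and $\Omega$ are smooth across the axis. We have $|U|,|V|\leq|\nabla u|$ pointwise. We will use the elliptic estimate
\begin{align}\label{eq:ell}
\Big\|\frac1r\partial_rU\Big\|_2\leq\|\nabla^2U\|_2\leq\|\partial_z\Omega\|_2
\end{align}
from \cite[Lemma~2.1]{W16}; see also \cite[Lemma~2.2]{Pal26}. The next lemma collects known properties of a first singular time.

\begin{lemma}\label{lem:known}
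If $T_*<\infty$, then the following hold.
\begin{enumerate}
\item[(i)] For every $\delta>0$, $u$ is bounded on $\{r\geq\delta\}\times[0,T_*)$.
\item[(ii)] $\sup_{t<T_*}\||u(t)|^2\|_{\cM}=\infty$.
\item[(iii)] $\limsup_{t\to T_*}\|\Omega(t)\|_2=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pair $(u,p)$ is a suitable weak solution up to time $T_*$, with $u\in L^3$ and $p\in L^{3/2}$ on $\R^3\times(0,T_*)$. By \cite{CKN82}, $u$ is bounded outside a large ball, and its singular set at time $T_*$ has zero length. This set is invariant under rotation, so it lies on the axis. This proves (i).

A bounded solution can be continued, so there is a singular point $(x_0,T_*)$ with $x_0$ on the axis. The main theorem of \cite{Ser20} says that a singular point of an axisymmetric suitable weak solution is of Type~II, which includes the statement
\begin{align*}
\limsup_{\ell\to0}\ \sup_{T_*-\ell^2<t<T_*}\frac1\ell\int_{B(x_0,\ell)}|u(t)|^2dx=\infty .
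\end{align*}
This gives (ii). Part (iii) is the continuation criterion of \cite[Lemma~3.1]{CFZ17}.
\end{proof}

From here through \S\ref{sec:proofs}, we fix $\lambda\in(0,\frac12]$, and all constants may depend on $\lambda$ but on nothing else unless indicated. Set
\begin{align*}
\alpha\coloneqq1-\frac\lambda2,\qquad\beta\coloneqq1+\frac\lambda4,
\end{align*}
so that
\begin{align}\label{eq:exps}
\frac12<\alpha<1<\beta\leq\frac98,\qquad\alpha+\beta=2-\frac\lambda4,\qquad\alpha+\frac\beta2<\frac32 .
\end{align}
We work with four functions of time,
\begin{align*}
\cA&\coloneqq\int|u|^2\jx^{-\beta}dx,&\cD&\coloneqq\int|\nabla u|^2\jx^{-\beta}dx,\\
\cE&\coloneqq\int|u|^2r^{-\alpha}\jx^{-\beta}dx,&\cC&\coloneqq\int|u|^3\jx^{-\beta-1}dx .
\end{align*}
Since $\beta+1<3$, the weight $\jx^{-\beta-1}$ is in the Muckenhoupt class $A_{3/2}$. Therefore
\begin{align}\label{eq:CZ}
\int|p|^{3/2}\jx^{-\beta-1}dx\lesssim\cC .
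\end{align}
This way of handling the pressure in a weighted energy estimate follows \cite{FL20}.

\begin{lemma}\label{lem:energy}
On $(0,T_*)$, we have $\frac d{dt}\cA+2\cD\leq C(\cE+\cC)$.
\end{lemma}
\begin{proof}
With $W=\jx^{-\beta}$, the local energy identity reads
\begin{align*}
\frac d{dt}\cA+2\cD=\int|u|^2\Delta W\,dx+\int(|u|^2+2p)\,u\cdot\nabla W\,dx .
\end{align*}
Now use $|\Delta W|\lesssim\jx^{-\beta-2}\leq r^{-\alpha}\jx^{-\beta}$, $|\nabla W|\lesssim\jx^{-\beta-1}$, and \eqref{eq:CZ}.
\end{proof}

Finally, since $\beta>1$, summing over dyadic shells gives
\begin{align}\label{eq:tail}
\int|h|\jx^{-\beta}dx\leq C_1\|h\|_{\cM},\qquad\int_{|x|>R}|h|\jx^{-\beta}dx\leq C_1R^{1-\beta}\|h\|_{\cM}
\end{align}
for all $R\geq1$, with a constant $C_1\geq1$.

\section{Weighted inequalities}\label{sec:ineq}

The estimates in this section and the next hold at each fixed $t\in(0,T_*)$.

\subsection{The cubic term}
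The following inequality of Ladyzhenskaya type has the form familiar from two dimensions.

\begin{lemma}\label{lem:cubic}
We have $\cC\lesssim\cE(\cD+\cE)^{1/2}$.
\end{lemma}
\begin{proof}
We first claim that every compactly supported axisymmetric scalar $f\in H^1(\R^3)$ satisfies
\begin{align}\label{eq:lady}
\int|f|^3dx\lesssim\|\nabla f\|_2\int f^2r^{-1/2}dx .
\end{align}
By mollification, we may assume that $f$ is smooth. Let
\begin{align*}
I\coloneqq\iint f^2r^{1/2}\,dr\,dz,\qquad D\coloneqq\iint|\nabla f|^2r\,dr\,dz,\qquad G\coloneqq2|f||\nabla f|\,r^{3/4}.
\end{align*}
Integrating the derivatives of $f^2$ in each variable, and using that $r^{3/4}$ is increasing, we find
\begin{align*}
f(r,z)^2r^{3/4}\leq\int_r^\infty G(r',z)\,dr',\qquad f(r,z)^2r^{3/4}\leq\int_\R G(r,z')\,dz'.
\end{align*}
Multiplying these bounds and integrating gives
\begin{align*}
\iint f^4r^{3/2}\,dr\,dz\leq\Big(\iint G\,dr\,dz\Big)^2\leq4ID .
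\end{align*}
By Cauchy--Schwarz, $\iint|f|^3r\,dr\,dz\leq I^{1/2}(4ID)^{1/2}$, which is \eqref{eq:lady}.

For $j\geq0$, let $\chi_j$ be a radial cutoff which equals $1$ on $S_j\coloneqq\{2^j\leq\jx<2^{j+1}\}$, is supported in $\tilde S_j\coloneqq\{2^{j-1}\leq\jx\leq2^{j+2}\}$, and satisfies $|\nabla\chi_j|\lesssim2^{-j}$. Let $\cE_j$ be the contribution of $\tilde S_j$ to $\cE$. Since $\frac12<\alpha<2$, the function $f=\chi_j|u|$ satisfies
\begin{align*}
\int f^2r^{-1/2}dx\lesssim2^{j(\alpha-\frac12+\beta)}\cE_j,\qquad\|\nabla f\|_2^2\lesssim2^{j\beta}(\cD+\cE).
\end{align*}
Hence \eqref{eq:lady} yields
\begin{align*}
\int_{S_j}|u|^3\jx^{-\beta-1}dx\lesssim2^{j(\alpha+\frac\beta2-\frac32)}\cE_j(\cD+\cE)^{1/2}.
\end{align*}
The exponent is negative by \eqref{eq:exps}, and we sum over $j$.
\end{proof}

\subsection{Estimates near the axis}
For $0<\eta\leq1$, define the regularized energy
\begin{align*}
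\cE^\eta\coloneqq\int|u|^2(r^2+\eta^2)^{-\alpha/2}\jx^{-\beta}dx .
\end{align*}

\begin{lemma}\label{lem:hardy}
For $0<\eta\leq1$, we have $\cE\lesssim\cE^\eta+\eta^{2-\alpha}\cD$.
\end{lemma}
\begin{proof}
On $\{r\geq\eta\}$, the two weights are comparable. On the unit disc in $\R^2$, we have $r^{-\alpha}\in L^2$ and $H^1\subset L^4$. Applying H\"older's inequality there and rescaling, we obtain for each $z$, with $x=(x',z)$,
\begin{align*}
\int_{r<\eta}|u|^2r^{-\alpha}dx'\lesssim\eta^{-\alpha}\int_{r<\eta}|u|^2dx'+\eta^{2-\alpha}\int_{r<\eta}|\nabla u|^2dx'.
\end{align*}
Multiply by $(1+z^2)^{-\beta/2}$, which is comparable to $\jx^{-\beta}$ for $r\leq1$, and integrate in $z$.
\end{proof}

The logarithmic divergence of $\int r^{-2}dx$ at the axis costs only a small power of $\cC$.

\begin{lemma}\label{lem:min}
Let $F\coloneqq|p|+|u|^2$ and $\Lambda\geq1$. Then
\begin{align*}
\int\min\Big\{\frac\Lambda{r^2},F\Big\}\jx^{-\beta}dx\lesssim\Lambda\,\cC^{\lambda/12}.
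\end{align*}
\end{lemma}
\begin{proof}
Let $s\coloneqq\lambda/8$ and $q\coloneqq3/(3-2s)$. The minimum is at most $\Lambda r^{-2(1-s)}F^s$, so H\"older's inequality bounds the integral by
\begin{align*}
\Lambda\Big(\int F^{3/2}\jx^{-\beta-1}dx\Big)^{2s/3}\Big(\int r^{-m}\jx^{-n}dx\Big)^{1/q},
\end{align*}
where
\begin{align*}
m=2(1-s)q,\qquad n=\Big(\beta-\frac{2s}3(\beta+1)\Big)q .
\end{align*}
The last integral is finite if $m<2$ and $m+n>3$. The first condition holds because $3(1-s)<3-2s$. The second is equivalent to $\frac{2s}3(\beta+1)<\beta-1$, that is, to $\beta+1<3$. We conclude by \eqref{eq:CZ}.
\end{proof}

\section{The pressure multiplier}\label{sec:mult}

We now construct the field $X$ described in \S\ref{sec:strategy}. Let $\kappa\coloneqq\lambda^2/64$. For $0<\eta\leq1$, set
\begin{align*}
P\coloneqq1+r^2+\kappa^2z^2,\qquad w\coloneqq(r^2+\eta^2)^{-\alpha/2}P^{-\beta/2},
\end{align*}
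and define $X=X^re_r+X^ze_z$ by
\begin{align}\label{eq:X}
X^r\coloneqq rw,\qquad X^z\coloneqq-\int_r^\infty r'\,\partial_zw(r',z)\,dr'.
\end{align}
The role of $X^z$ is to make $X$ a gradient. Since $\kappa$ is small, the terms created by the dependence on $z$ will be negligible.

\begin{lemma}\label{lem:X}
The field \eqref{eq:X} satisfies \eqref{eq:virial}. Moreover, $0\leq\dv X\leq3w$, and
\begin{align}\label{eq:coercive}
\lambda|u|^2\dv X-\nabla X:u\otimes u\geq w\Big(\frac{\lambda^2}8|u|^2-\eta^2U^2-(\ut)^2\Big).
\end{align}
\end{lemma}
\begin{proof}
Both $w$ and $X^z$ are smooth functions of $(r^2,z)$, so $X$ is smooth on $\R^3$. Since $\partial_rX^z=r\partial_zw=\partial_zX^r$, we have $X=\nabla\phi$ for some $\phi$ with $\phi(0)=0$. Direct calculation gives
\begin{align*}
\partial_zw=-\frac{\beta\kappa^2z}Pw,\qquad|\partial_z^2w|\leq\frac{3\kappa^2}Pw,
\end{align*}
and, because $(r^2+\eta^2)^{-\alpha/2}$ is decreasing,
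\begin{align*}
\int_r^\infty r'\,\frac{w(r',z)}{P(r',z)}\,dr'\leq\frac{w(r,z)}\beta .
\end{align*}
It follows that
\begin{align}\label{eq:small}
|X|\leq|x|w,\qquad|\partial_zX^r|=|\partial_rX^z|\leq2\kappa w,\qquad|\partial_zX^z|\leq3\kappa^2w .
\end{align}
The other nonzero entries of $\nabla X$ in the cylindrical frame are $X^r/r=w$ and $\partial_rX^r=(\sigma-1)w$, where
\begin{align*}
\sigma\coloneqq2-\frac{\alpha r^2}{r^2+\eta^2}-\frac{\beta r^2}P\in\Big[\frac\lambda4,2\Big]
\end{align*}
by \eqref{eq:exps}. Since $3\kappa^2\leq\lambda/4$, the divergence $\dv X=\sigma w+\partial_zX^z$ lies in $[0,3w]$.

These bounds show that $|\nabla^j\phi|\leq C_\eta\jx^{2-\beta-j}$ for $j=0,1,2$. We test the equation $-\Delta p=\partial_i\partial_j(u_iu_j)$ with $\phi$ multiplied by a cutoff at scale $R$. The terms in which the cutoff is differentiated are bounded by
\begin{align*}
C_\eta R^{-\beta}\int_{|x|\leq2R}(|p|+|u|^2)\,dx\leq C_\eta R^{1-\beta}\|u\|_3^2 ,
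\end{align*}
and the remaining integrals converge because $\jx^{-\beta}\in L^3$. Letting $R\to\infty$ proves \eqref{eq:virial}.

To prove \eqref{eq:coercive}, we expand
\begin{align*}
\nabla X:u\otimes u=(\sigma-1)w(\ur)^2+w(\ut)^2+2\partial_zX^r\,\ur\uz+\partial_zX^z(\uz)^2 .
\end{align*}
By \eqref{eq:small}, the left side of \eqref{eq:coercive} is at least
\begin{align*}
w\Big(\big(1-(1-\lambda)\sigma\big)(\ur)^2+\lambda\sigma\big((\ut)^2+(\uz)^2\big)-(\ut)^2-8\kappa|u|^2\Big).
\end{align*}
Here $\lambda\sigma\geq\lambda^2/4$ and $8\kappa=\lambda^2/8$. Furthermore, $\sigma\leq2-\alpha+\eta^2/r^2$, so
\begin{align*}
1-(1-\lambda)\sigma\geq1-(1-\lambda)\Big(1+\frac\lambda2\Big)-\frac{\eta^2}{r^2}\geq\frac{\lambda^2}4-\frac{\eta^2}{r^2}.
\end{align*}
This gives \eqref{eq:coercive}.
\end{proof}

The one-sided hypothesis enters only through the next estimate.

\begin{proposition}\label{prop:fixed}
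Under the assumptions of Theorem~\ref{thm:quant}, we have
\begin{align}\label{eq:Ebound}
\cE\lesssim\Lambda(\cD+\Lambda^2)^{\frac12-\frac\lambda8},\qquad\cC\lesssim\Lambda(\cD+\Lambda^2)^{1-\frac\lambda8}
\end{align}
at every $t\in(0,T_*)$.
\end{proposition}
\begin{proof}
Let $\Pi\coloneqq p+\lambda|u|^2$. By \eqref{eq:virial}, the left side of \eqref{eq:coercive} has the same integral as $\Pi\dv X$. Lemma~\ref{lem:X} therefore gives
\begin{align*}
\frac{\lambda^2}8\int w|u|^2dx\leq\int w\big(3\Pi_++(\ut)^2+\eta^2|\nabla u|^2\big)\,dx .
\end{align*}
With $F=|p|+|u|^2$ as before, \eqref{eq:hyp2} and \eqref{eq:max} imply
\begin{align*}
\Pi_+\leq\min\Big\{\frac\Lambda{r^2},F\Big\}+|h|,\qquad(\ut)^2\leq\min\Big\{\frac\Lambda{r^2},F\Big\}.
\end{align*}
The weight satisfies
\begin{align*}
(r^2+\eta^2)^{-\alpha/2}\jx^{-\beta}\leq w\leq\kappa^{-\beta}\eta^{-\alpha}\jx^{-\beta}.
\end{align*}
Combining these facts with \eqref{eq:tail} and Lemmas~\ref{lem:hardy} and~\ref{lem:min}, we obtain
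\begin{align}\label{eq:eta}
\cE\lesssim\Lambda\eta^{-\alpha}(1+\cC)^{\lambda/12}+\eta^{2-\alpha}\cD\qquad\text{for all }\eta\in(0,1].
\end{align}
Let $N\coloneqq1+\cD+\cE$. Lemma~\ref{lem:cubic} shows that $1+\cC\lesssim N^{3/2}$, so the choice $\eta=N^{-1/2}$ in \eqref{eq:eta} gives
\begin{align*}
\cE\lesssim\Lambda N^{\frac\alpha2+\frac\lambda8}=\Lambda N^{\frac12-\frac\lambda8}.
\end{align*}
In particular, $N\leq1+\cD+C\Lambda N^{1/2}$, and hence $N\lesssim\cD+\Lambda^2$. This proves the bound for $\cE$. The bound for $\cC$ follows from $\cC\lesssim\cE N^{1/2}$.
\end{proof}

\section{Proofs of the regularity criteria}\label{sec:proof}

\subsection{The energy argument}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
By Lemma~\ref{lem:energy}, Proposition~\ref{prop:fixed}, and Young's inequality,
\begin{align}\label{eq:ode}
\frac d{dt}\cA+\cD\leq K,\qquad K\coloneqq C_2\Lambda^{8/\lambda},
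\end{align}
for some $C_2\geq1$. The hypotheses and the norm of $\cM$ are invariant under
\begin{align}\label{eq:rescale}
u\mapsto\ell u(z_0e_z+\ell x,\ell^2t),\qquad(p,h)\mapsto\ell^2(p,h)(z_0e_z+\ell x,\ell^2t).
\end{align}
Thus \eqref{eq:Ebound} and \eqref{eq:ode} hold for all the rescaled solutions, with the same constants.

Fix $T<T_*$, and let
\begin{align*}
Y\coloneqq\sup_{0\leq t\leq T}\big\||u(t)|^2\big\|_{\cM},\qquad Y_0\coloneqq\big\||u_0|^2\big\|_{\cM}.
\end{align*}
These are finite because $u\in C([0,T];L^3)$. Consider any rescaling \eqref{eq:rescale} and any $t\in[0,T/\ell^2]$, and let $\cA$, $\cD$, and $\cE$ now refer to the rescaled solution. We claim that
\begin{align}\label{eq:claim}
\cA(t)\leq\frac Y4+C_1Y_0+CK .
\end{align}
If $t\leq1$, this follows from \eqref{eq:ode}, since $\cA(0)\leq C_1Y_0$ by \eqref{eq:tail}.

If $t>1$, we integrate \eqref{eq:ode} over $(t-1,t)$ and use $\cA(t-1)\leq C_1Y$ to find a time $t'\in(t-1,t)$ with
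\begin{align*}
\cD(t')\leq C_1Y+K .
\end{align*}
Since $\Lambda^2\leq K$, Proposition~\ref{prop:fixed} gives $\cE(t')\lesssim K^{1/2}(Y+K)^{1/2}$. Choose $R$, depending only on $\lambda$, so that $C_1R^{1-\beta}=\frac18$. Splitting the integral at $|x|=R$ and applying \eqref{eq:tail} and Young's inequality, we get
\begin{align*}
\cA(t')\leq R^\alpha\cE(t')+\frac Y8\leq\frac Y4+CK .
\end{align*}
By \eqref{eq:ode}, $\cA(t)\leq\cA(t')+K$, and \eqref{eq:claim} follows.

The integral of $|u|^2$ over the unit ball is at most $2\cA$. Taking the supremum in \eqref{eq:claim} over $z_0$, $\ell$, and $t$ therefore yields
\begin{align*}
Y\leq\frac Y2+2C_1Y_0+CK .
\end{align*}
As $T<T_*$ was arbitrary, \eqref{eq:morrey} holds. By Lemma~\ref{lem:known}(ii), $T_*=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $T_*<\infty$. Decreasing $\lambda$ preserves \eqref{eq:hyp}, so we may take $\lambda\leq\frac12$. The inequality for $p+\lambda|u|^2$ in \eqref{eq:hyp2} then holds with
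\begin{align*}
h\coloneqq(|p|+|u|^2)\mathbf 1_{\{r>\delta_0\}}.
\end{align*}
Let $v\coloneqq u\mathbf 1_{\{r\geq\delta_0/2\}}$. By Lemma~\ref{lem:known}(i) and the energy inequality, $v(t)$ is bounded in $L^2\cap L^\infty$ uniformly in $t<T_*$. The kernel of $R_iR_j$ is $O(|x|^{-3})$, so on $\{r>\delta_0\}$ we have
\begin{align*}
|p|\leq\Big|\sum_{i,j}R_iR_j(v_iv_j)\Big|+C\big(|x|^{-3}\mathbf 1_{\{|x|\geq\delta_0/2\}}\big)*|u|^2 .
\end{align*}
Both terms are uniformly bounded in $L^{3/2}$, by the Calder\'on--Zygmund theorem and Young's convolution inequality, respectively. Thus $\sup_t\|h(t)\|_{\cM}<\infty$. After increasing $\Lambda$, Theorem~\ref{thm:quant} applies and gives a contradiction.
\end{proof}

\subsection{The inflow criterion}
The argument here does not use \S\S\ref{sec:ineq}--\ref{sec:mult}. Write $U_-\coloneqq\max\{-U,0\}$, and consider at each time the region of appreciable inflow,
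\begin{align*}
\mathcal B\coloneqq\Big\{x:r^2U_->\frac13\Big\}.
\end{align*}

\begin{lemma}\label{lem:inflow}
Under the assumptions of Theorem~\ref{thm:inflow}, for every $t\in(0,T_*)$,
\begin{align*}
6\int_{\mathcal B}U_-\frac{\Gamma^4}{r^6}\,dx\leq\|\partial_z\Omega\|_2^2+\frac{2+6M^3}{\delta_0^4}\|\nabla u\|_2^2 .
\end{align*}
\end{lemma}
\begin{proof}
For $r>\delta_0$, the integrand is at most $M^3\delta_0^{-4}|U||V|\leq M^3\delta_0^{-4}|\nabla u|^2$. To treat $r\leq\delta_0$, fix $z$ and define
\begin{align*}
I\coloneqq\int_0^{\delta_0}\mathbf 1_{\mathcal B}\,U_-\frac{\Gamma^4}{r^5}\,dr,\qquad g^2\coloneqq\int_0^\infty\Big|\frac{\partial_rU}r\Big|^2r\,dr,\qquad m\coloneqq\max_{0\leq r\leq\delta_0}U_- .
\end{align*}
With $c\coloneqq1/108$, we will show that
\begin{align}\label{eq:slice}
I\leq18c\,g^2+\frac{36c}{\delta_0^4}\int_0^{\delta_0}U^2r\,dr .
\end{align}
Multiplying by $12\pi$, integrating in $z$, and using \eqref{eq:ell} then proves the lemma.

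We may assume that $I>0$. The integrand of $I$ vanishes for $r\leq\rho\coloneqq(3m)^{-1/2}$, so $\rho<\delta_0$. Put $\eps_1\coloneqq\eps(\rho)$ and $L\coloneqq c\eps_1^{-4}$. By \eqref{eq:inflow} and the two monotonicity assumptions on $\eps$,
\begin{align*}
\Gamma^4\leq\eps_1^4\frac{r^2}{\rho^2}\quad\text{and}\quad U_-\leq\frac L{r^2}\qquad\text{for }\rho\leq r\leq\delta_0 .
\end{align*}
The first bound gives
\begin{align}\label{eq:I}
I\leq\frac{m\eps_1^4}{\rho^2}\int_\rho^\infty\frac{dr}{r^3}=\frac92\eps_1^4m^3 .
\end{align}
The second, together with $I>0$, forces $L>\frac13$. Hence $r_1\coloneqq(2L/m)^{1/2}$ is larger than $\rho$. Note also that by Cauchy--Schwarz,
\begin{align}\label{eq:osc}
\int_0^a|\partial_rU|\,dr\leq\frac{ag}{\sqrt2}\qquad\text{for every }a>0 .
\end{align}

Suppose first that $r_1\leq\delta_0$. Then $U_-\leq m/2$ on $[r_1,\delta_0]$, so the value $m$ is attained in $[0,r_1]$, and \eqref{eq:osc} gives $m/2\leq r_1g/\sqrt2$. Thus $m^3\leq4Lg^2$, or
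\begin{align*}
\eps_1^4m^3\leq4c\,g^2 .
\end{align*}
Suppose instead that $r_1>\delta_0$, which means that $\eps_1^4m<2c\delta_0^{-2}$. By \eqref{eq:osc}, we have $m^2\leq2U(r,z)^2+\delta_0^2g^2$ for every $r\leq\delta_0$. Averaging over $(0,\delta_0)$ with respect to $r\,dr$, we obtain
\begin{align*}
\eps_1^4m^3\leq2c\,g^2+\frac{8c}{\delta_0^4}\int_0^{\delta_0}U^2r\,dr .
\end{align*}
In both cases, \eqref{eq:slice} follows from \eqref{eq:I}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inflow}]
The source in the equation for $\Omega$ is $\partial_z(V^2)$. Testing that equation with $2\Omega$ and discarding the favorable term on the axis, we have
\begin{align*}
\frac d{dt}\|\Omega\|_2^2+2\|\nabla\Omega\|_2^2\leq-2\int V^2\partial_z\Omega\,dx,
\end{align*}
and therefore
\begin{align}\label{eq:Om}
\frac d{dt}\|\Omega\|_2^2+\|\partial_z\Omega\|_2^2\leq\int V^4dx .
\end{align}
By \eqref{eq:ns}, the function $V=\Gamma/r^2$ solves
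\begin{align*}
\partial_tV+b\cdot\nabla V=\Big(\Delta+\frac2r\partial_r\Big)V-2UV .
\end{align*}
Testing with $4r^2V^3$ gives
\begin{align*}
\frac d{dt}\int r^2V^4dx+3\int r^2|\nabla(V^2)|^2dx=-6\int Ur^2V^4dx\leq2\int V^4dx+6\int_{\mathcal B}U_-\frac{\Gamma^4}{r^6}\,dx .
\end{align*}
Since $\int V^4dx=-\int V^2\,r\partial_r(V^2)\,dx$, we have $\int V^4dx\leq\int r^2|\nabla(V^2)|^2dx$. Adding \eqref{eq:Om} and applying Lemma~\ref{lem:inflow}, we arrive at
\begin{align*}
\frac d{dt}\Big(\|\Omega\|_2^2+\int r^2V^4dx\Big)\leq\frac{2+6M^3}{\delta_0^4}\|\nabla u\|_2^2 .
\end{align*}
The right side is integrable on $(0,T_*)$ by the energy inequality. Thus $\|\Omega(t)\|_2$ stays bounded as $t\to T_*$, and Lemma~\ref{lem:known}(iii) shows that $T_*=\infty$.
\end{proof}

\end{document}
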